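\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title[Nuclearity and the approximation property]{Nuclearity and the approximation property of Fell bundles over \'etale groupoids and inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reduced $C^*$-algebra of a Fell bundle over a locally compact Hausdorff \'etale groupoid is nuclear if and only if the unit fibers are nuclear and the bundle has the approximation property. We extend this to non-Hausdorff groupoids and to inverse semigroups, where in general the approximating functions must be allowed to be piecewise continuous. The main tool is a random walk, which lets us take convex combinations of noncommuting approximate means. Our results answer three questions of Kranz.
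\end{abstract}

\maketitle

\section{Introduction}

Fell bundles over \'etale groupoids place twisted groupoid $C^*$-algebras and crossed products by discrete groups in one framework. Fell bundles over inverse semigroups also cover noncommutative Cartan subalgebras. A basic problem is to read off from such a bundle whether its $C^*$-algebra is nuclear. Amenability of the groupoid is too strong for this purpose, because non-amenable groups can act amenably. The expected answer involves Exel's approximation property \cite{E}, and the following is known.

\begin{thm}\label{known}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] {\rm (Takeishi \cite{T})} A Fell bundle over an amenable locally compact Hausdorff \'etale groupoid has a nuclear reduced $C^*$-algebra if and only if its unit fibers are nuclear.
\item[{\rm (ii)}] {\rm (Kranz \cite{Kr}, Buss--Mart\'inez \cite{BM})} If a saturated Fell bundle over an \'etale groupoid or a unital inverse semigroup has nuclear unit fibers and the approximation property, then its reduced $C^*$-algebra is nuclear.
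\item[{\rm (iii)}] {\rm (\cite{ABF,BEW,OS})} For discrete groups, the converse of {\rm (ii)} holds.
\item[{\rm (iv)}] {\rm (Kranz \cite{Kr})} The reduced crossed product of a separable $C^*$-algebra $A$ by a second countable Hausdorff \'etale groupoid is nuclear if and only if $A$ is nuclear and the action is measurewise amenable.
\end{itemize}
\end{thm}

Kranz \cite[Section 1]{Kr} asked three questions about separable saturated bundles over second countable Hausdorff \'etale groupoids. Is measurewise amenability of an action equivalent to the approximation property? Does nuclearity imply the approximation property? Is the approximation property invariant under equivalence? The recent account in \cite{GK} still lists the condition in (ii) only as sufficient. We answer all three questions affirmatively. For the second one, neither separability nor saturation is needed.

\begin{thm}\label{intro}
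Let $E$ be a Fell bundle over a locally compact Hausdorff \'etale groupoid $G$. Then $C^*_r(E)$ is nuclear if and only if $E_x$ is nuclear for every $x\in G^{(0)}$ and $E$ has the approximation property.
\end{thm}

This is a case of Theorem \ref{main}, which gives the same characterization for inverse semigroups whenever the canonical expectation takes values in the unit fiber. Without such a Hausdorff-type hypothesis the statement is false (Example \ref{example}). Theorem \ref{main} shows that it holds with no such hypothesis once the approximating functions may be piecewise continuous. For the $C^*$-algebra of a non-Hausdorff groupoid without coefficients, results of this kind are due to Buss--Mart\'inez \cite{BM2} and Brix--Gonzales--Hume--Li \cite{BGHL}. The other two questions are treated in Section 5.

The proof begins as for groups. Following Anantharaman-Delaroche \cite{AD} and Abadie--Buss--Ferraro \cite{ABF}, we obtain an invariant mean on the center of a bidual, and we pass from weak to norm approximation by convexity (cf.~also \cite{BC,BEW,OS}). Convexity produces several approximating functions, whereas the approximation property asks for one. In an infinite group one can move these functions apart by right translations and add them. With commutative coefficients one can take the square root of the sum of their squares. Neither device is available in general. Instead, we let the functions diffuse under a random walk for very different lengths of time. Afterwards, at each point all but one of them are almost scalar, and the square root can be controlled (Lemmas \ref{walk} and \ref{mixing}).

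\section{Preliminaries}

Bisections are always open. The unit space of an \'etale groupoid $G$ is denoted by $X$, and $G^x=r^{-1}(x)$. We write $|b|=(b^*b)^{1/2}$, and a product of subspaces means the closed linear span of the products. The symbols $\otimes$ and $\odot$ stand for the minimal and the algebraic tensor product.

We use the following theorems of Connes, Choi--Effros and Effros--Lance (see \cite[Sections 3.8 and 9.3]{BO}). A $C^*$-algebra $A$ is nuclear if and only if $A^{**}$ is injective, and then $\pi(A)''$ is injective for every representation $\pi$. If $N\subset\BB(H)$ is an injective von Neumann algebra, then the product map on $N\odot N'$ is continuous for the minimal norm.

\subsection{Fell bundles}
We treat two cases at the same time.

\emph{Case} (G). Here $G$ is an \'etale groupoid, not necessarily Hausdorff, such that $X$ is locally compact Hausdorff, and $E$ is an upper semicontinuous Fell bundle over $G$ (cf.~\cite{K,MW}), not necessarily saturated. Let $\cS$ be the set of all bisections. The sections in $C_c(V,E)$, $V\in\cS$, extended by zero, span a convolution $*$-algebra. Its enveloping $C^*$-algebra is $C^*(E)$. Its completion in the regular representations on the Hilbert $E_x$-modules $\bigoplus_{s(g)=x}E_g$ is $C^*_r(E)$. We put $A_V=C_0(V,E)\subset C^*(E)$ and $A=A_X$.

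\emph{Case} (S). Here $(A_\sigma)_{\sigma\in S}$ is a saturated Fell bundle over a unital inverse semigroup, and $A=A_1$. We refer to \cite{BEM} for this notion and denote the full and reduced $C^*$-algebras again by $C^*(E)$ and $C^*_r(E)$. The semigroup acts on the spectrum $X=\widehat A$ by Rieffel homeomorphisms. Let $G$ be the groupoid of germs, and let $\cS$ consist of the bisections $U_\sigma$ given by the elements $\sigma\in S$. The space $A_\sigma\subset C^*(E)$ depends only on $V=U_\sigma$, and we call it $A_V$. Let $c_x\in A^{**}$ be the central support of $x\in\widehat A$. For $f\in A_V$ and $g\in V$, put
\[
f(g)=fc_{s(g)}=c_{r(g)}f\in C^*(E)^{**}.
\]
The ultraweak closure $E_g$ of $\{f(g):f\in A_V\}$ does not depend on $V\ni g$. These spaces form a Fell bundle $E$ over $G$, which we do not topologize.

In both cases we write $B=C^*(E)$ and $B_r=C^*_r(E)$. For an open set $O\subset X$, let $A_O$ be the ideal of elements of $A$ vanishing off $O$. The following standard facts hold in both cases.
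\begin{itemize}
\item[(F1)] The spaces $A_V$ span a dense subspace of $B$, and $A$ contains an approximate unit of $B$. We have $A_VA_W\subset A_{VW}$ and $A_V^*=A_{V^{-1}}$, and these operations are computed in the fibers.
\item[(F2)] The map $O\mapsto A_O$ takes finite unions to sums and finite intersections to intersections. Moreover, $A_VA_O=A_{r(VO)}A_V$ and $A_{r(V\cap W)}A_V\subset A_W$.
\item[(F3)] Every irreducible representation $\pi$ of $A$ has a \emph{base point} $y\in X$. This means that $\|\pi(a)\|\le\|a(y)\|$ for $a\in A$, and that $\pi(A_O)\ne0$ whenever $y\in O$.
\end{itemize}
We regard $A^{**}$ as a unital subalgebra of $B^{**}$ and denote its center by $Z$. Elements of $\tilde A=A+\C1\subset A^{**}$ are evaluated in the multiplier algebras of the fibers $E_x$.

\subsection{Step functions}
A \emph{step function} on $X$ is a linear combination of indicator functions of open sets. By (F2), sending $1_O$ to the unit of $A_O^{**}$ defines a unital $*$-homomorphism from the step functions to $Z$. We omit it from the notation. For $V\in\cS$ and a step function $\phi$, put $(V\phi)(r(g))=\phi(s(g))$ for $g\in V$, and $V\phi=0$ off $r(V)$. Again by (F2),
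\begin{equation}\label{cov}
f\phi=(V\phi)f,\qquad \phi f=f(V^{-1}\phi)\qquad(f\in A_V).
\end{equation}

\begin{lem}\label{norm}
Let $W,V_1,\dots,V_n\in\cS$ and $f_j\in A_{V_j}$, and let $\phi_j$ be a step function vanishing off $r(V_j\cap W)$. Then
\[
\Big\|\sum_j\phi_jf_j\Big\|_{B^{**}}=\sup_{g\in W}\Big\|\sum_j\phi_j(r(g))f_j(g)\Big\|.
\]
\end{lem}
\begin{proof}
Partition $X$ according to the values of the $\phi_j$. The corresponding pieces of $\sum\phi_jf_j$ have orthogonal left supports and, by \eqref{cov}, orthogonal right supports. So we may assume that $\phi_j=1_Y$ for all $j$. Let $u$ run through an approximate unit of $A_O$, where $O=\bigcap_jr(V_j\cap W)\supset Y$. Each side is the supremum over $u$ of the same expression for the sections $uf_j$, and $f=\sum uf_j$ lies in $A_W$ by (F2). Passing to $a=ff^*$, we are left with proving $\|1_Ya\|=\sup_{x\in Y}\|a(x)\|$.

The normal extension of the evaluation at $x$ sends $1_Y$ to $1_Y(x)$, which gives one inequality. Let $c>\sup_{x\in Y}\|a(x)\|$. In case (G), the set $Y'=\{x:\|a(x)\|<c\}$ is open, and $\|ua\|\le c$ for every contraction $u\in A_{Y'}$. In case (S), the set $Y'=\{x:\|a(x)\|\le c\}$ is closed, and $\|1_{Y'}a\|$ is the norm of $a$ in the quotient with spectrum $Y'$. In both cases $\|1_Ya\|\le\|1_{Y'}a\|\le c$.
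\end{proof}

The formula $P(f)=1_{V\cap X}f$ for $f\in A_V$ defines a contraction $P:B_r\to A^{**}$. In case (S) this is the weak conditional expectation by which $B_r$ is defined. In case (G) it follows from Lemma \ref{norm} with $W=X$, because the reduced norm dominates the supremum norm.

We say that $G$ has \emph{closed units} if $X$ is closed in $G$. In case (G) this means that $G$ is Hausdorff. In case (S) it means that $P$ takes values in $A$ \cite{BEM}. If $G$ has closed units, then for $U,W\in\cS$ the set
\begin{equation}\label{distinct}
O(U,W)=(r(U)\cap r(W))\setminus r(U\cap W)
\end{equation}
is open, since two elements $h,h'\in G^x$ differ exactly when $h^{-1}h'\notin X$.

\subsection{The approximation property}
For $a\in\tilde A$, a step function $\phi$ and $U\in\cS$, let $\phi a\delta_U$ be the function on $G$ which equals $\phi(r(h))a(r(h))$ at $h\in U$ and vanishes off $U$. A \emph{test function} is a finite sum $\sum a_j\delta_{U_j}$ with $a_j\in A_{r(U_j)}$. A \emph{piecewise test function} is a finite sum $\sum\phi_ja_j\delta_{U_j}$ with $a_j\in A$.

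Pointwise products are given by $a\delta_U\cdot a'\delta_W=1_{r(U\cap W)}aa'\delta_U$, so the piecewise test functions form an algebra. If $G$ has closed units, then so do the test functions, because $A_{r(U)}A_{r(W)}=A_{r(U\cap W)}\oplus A_{O(U,W)}$.

For $\xi=\sum\phi_ja_j\delta_{U_j}$ and $f\in A_V$, put
\[
\Phi_\xi(f)(g)=\sum_{h\in G^{s(g)}}\xi(gh)^*f(g)\xi(h)\qquad(g\in V).
\]
By Lemma \ref{norm}, we may identify this section, with its supremum norm, with
\begin{equation}\label{Phi}
\Phi_\xi(f)=\sum_{i,j}1_{r(U_i\cap VU_j)}\,\overline{\phi_i}a_i^*\,f\,\phi_ja_j\in B^{**}.
\end{equation}

\begin{dfn}
The bundle $E$ has the \emph{approximation property} if there is a net of test functions $\xi_i$ such that $\sum_{h\in G^x}\xi_i(h)^*\xi_i(h)\le1$ for all $x\in X$, and $\|\Phi_{\xi_i}(f)-f\|\to0$ for all $V\in\cS$ and $f\in A_V$. It has the \emph{piecewise approximation property} if there is such a net of piecewise test functions.
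\end{dfn}

\begin{rmk}\label{bound}
The bound can always be arranged afterwards. Indeed, let $u\in A$ be a positive contraction and put $\xi'(h)=u(r(h))\xi(h)$. Then $\Phi_{\xi'}(f)=\Phi_\xi(ufu)$ and $\sum_{h\in G^x}\xi'(h)^*\xi'(h)=\Phi_\xi(u^2)(x)$. So one takes $u$ from an approximate unit, chooses $\xi$ to work for $u^2$ and the elements $ufu$, and rescales $\xi'$ slightly.

In case (S), formula \eqref{Phi} therefore shows that our approximation property is that of \cite[Definition 4.4]{BM}. In case (G) we may take the $a_j$ compactly supported in $r(U_j)$. For Hausdorff $G$ these test functions are exactly the compactly supported continuous sections of $r^*(E|_X)$, and we recover the definition in \cite{Kr}.
\end{rmk}

\section{Invariant Means}

\subsection{Means and nuclearity}
For $V\in\cS$, let $e_V\in Z$ be the support of the ideal $A_VA_V^*$. For $z\in Z$ there is a unique $\theta_V(z)\in Ze_V$ such that
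\[
\theta_V(z)f=fz\qquad(f\in A_V).
\]
Indeed, take a maximal family of partial isometries $u_i$ with orthogonal ranges in the ultraweak closure of $A_V$. Then $\sum u_iu_i^*=e_V$ by polar decomposition, and $\theta_V(z)=\sum u_izu_i^*$ works. The map $\theta_V$ is a normal $*$-homomorphism, $\theta_{V^{-1}}\theta_V(z)=e_{V^{-1}}z$, and $\theta_V(\phi)=e_V(V\phi)$ for step functions. For groups, this is the central partial action of \cite{ABF}.

Let $\cL$ be the von Neumann algebra of bounded families $F=(F_U)_{U\in\cS}$ with
\[
F_U\in Z1_{r(U)},\qquad 1_{r(U\cap W)}F_U=1_{r(U\cap W)}F_W.
\]
It plays the role of $\ell^\infty(G,Z)$. It is a $Z$-module, and $V\in\cS$ acts on it by $(V\cdot F)_U=\theta_V(F_{V^{-1}U})$.

\begin{dfn}
A \emph{mean} is a unital positive $Z$-linear map $m:\cL\to Z$. It is \emph{invariant} if $m(V\cdot F)=\theta_V(m(F))$ for all $V$ and $F$. Equivalently, $m(V\cdot F)f=fm(F)$ for all $f\in A_V$.
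\end{dfn}

The next lemma is a form of Fell's absorption principle (cf.~\cite{BM}). Let $B$ act nondegenerately on a Hilbert space $H$, with commutant $B'$, and extend the action normally to $B^{**}$. The matrices $[1_{r(U_i\cap U_j)}]$ are positive, being Gram matrices at each point of $X$. Hence there are a Hilbert space $K$ and operators $J_U:H\to K$, whose ranges span a dense subspace, such that $J_W^*J_U=1_{r(W\cap U)}$.

\begin{lem}\label{regular}
The formulas
\[
\lambda(f)J_U=J_{VU}f\quad(f\in A_V),\qquad FJ_U=J_UF_U,\qquad \hat tJ_U=J_Ut
\]
define representations of $B_r$, $\cL$ and $B'$ on $K$. The operators $\hat t$ commute with $\lambda(B_r)$, and
\begin{equation}\label{rel}
J_U^*\lambda(b)J_U=1_{r(U)}P(b),\qquad (V\cdot F)\lambda(f)=\lambda(f)F.
\end{equation}
\end{lem}
\begin{proof}
On formal sums $\sum J_Uv_U$, the last two formulas give $*$-representations of unital $C^*$-algebras, which are automatically contractive. The matrix coefficients of $\lambda(f)$ are
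\[
J_W^*\lambda(f)J_U=1_{r(W\cap VU)}f=1_{r(V\cap WU^{-1})}f.
\]
By \eqref{cov}, $\lambda(f^*)$ is a formal adjoint of $\lambda(f)$, and $\lambda$ is clearly multiplicative. The coefficients of $\lambda(f^*f)$ are $1_{r(W\cap U)}f^*f$, and $f^*f$ commutes with the Gram matrices. Hence $\|\lambda(f)\|\le\|f\|$. By Lemma \ref{norm}, a sum $\sum\lambda(f_j)$ depends only on the section $\sum f_j$. So $\lambda$ is a representation of $B$.

Taking $W=U$ gives the first identity in \eqref{rel}. Applied to $b^*b$, it shows that $\lambda$ factors through $B_r$. The second identity follows from $\theta_V(F_{V^{-1}VU})f=fF_{V^{-1}VU}=fF_U$. The assertion about $\hat t$ is immediate.
\end{proof}

\begin{prop}\label{nuctomean}
If $B_r$ is nuclear, then $A$ is nuclear and there is an invariant mean.
\end{prop}
\begin{proof}
Let $H$ be the universal representation of $B$. The algebra $N=\lambda(B_r)''$ is injective, so there is a conditional expectation $\Psi:\BB(K)\to N$. Write $\bar P(n)=J_X^*nJ_X\in A^{**}$ for $n\in N$. Then $\bar P\Psi$ is a unital completely positive $A^{**}$-bimodule map onto $A^{**}$. Hence $A^{**}$ is injective and $A$ is nuclear. Since $\cL$ commutes with $\lambda(A)$, the restriction $m$ of $\bar P\Psi$ to $\cL$ is a mean.

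Let $f,f'\in A_V$. By \eqref{rel}, $\Psi(V\cdot F)\lambda(ff'^*)=\lambda(f)\Psi(F)\lambda(f')^*$. Compress this by $J_X$, and use $\lambda(f)^*J_X=J_{V^{-1}}f^*$ and $J_{V^{-1}}^*nJ_{V^{-1}}=1_{s(V)}\bar P(n)$. We obtain
\[
\big(m(V\cdot F)f-fm(F)\big)f'^*=0.
\]
The first factor lies in the ultraweak closure of $A_V$, and $f'$ is arbitrary. So this factor is zero.
\end{proof}

For the next proposition we allow finite tuples $\xi=(\xi^1,\dots,\xi^n)$. In this case $\Phi_\xi=\sum_k\Phi_{\xi^k}$, and the bound is imposed on $\sum_{k,h}\xi^k(h)^*\xi^k(h)$.

\begin{prop}\label{aptonuc}
Suppose that $E$ has the piecewise approximation property, possibly with tuples. Then there is an invariant mean and $B=B_r$. If $A$ is nuclear, then so is $B$.
\end{prop}
\begin{proof}
To $\xi=\sum\phi_ja_j\delta_{U_j}$ we attach $T=\sum J_{U_j}\phi_ja_j:H\to K$. To a tuple we attach the column of these operators, and we amplify the representations on $K$ accordingly. By Lemma \ref{norm} and \eqref{Phi}, the given net yields contractions $T_i$ with $T_i^*\lambda(f)T_i=\Phi_{\xi_i}(f)$. Thus $T_i^*\lambda(b)T_i\to b$ in norm for all $b\in B$.

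First let $H$ be universal. Then $\lambda$ is faithful on $B$, so $B=B_r$. Moreover,
\[
|\lambda(f)T_i-T_if|^2\le\Phi_{\xi_i}(f^*f)-\Phi_{\xi_i}(f^*)f-f^*\Phi_{\xi_i}(f)+f^*f\to0.
\]
Let $m$ be a point-ultraweak cluster point of the positive $Z$-linear maps $F\mapsto T_i^*FT_i\in A^{**}$. By \eqref{rel} we have $m(V\cdot F)f=fm(F)$. The case $V=X$ shows that $m$ takes values in $Z$. Also $m(1)a=a$ for $a\in A$. Hence $m$ is an invariant mean.

Now let $A$ be nuclear and let $D$ be a $C^*$-algebra. Represent $B\otimes_{\max}D$ faithfully and nondegenerately on $H$, and put $\Lambda(b\otimes d)=\lambda(b)\hat d$. Since $\hat dT_i=T_id$, we have $T_i^*\Lambda(\cdot)T_i\to\mathrm{id}$, so $\Lambda$ is faithful on $B\otimes_{\max}D$. On the other hand,
\[
J_U^*\Lambda(b\otimes d)J_U=1_{r(U)}P(b)d.
\]
Here $P$ is completely positive with values in the injective algebra $A''\subset\BB(H)$, and $D\subset A'$. So $J_U^*\Lambda(\cdot)J_U$ is continuous for the minimal norm. If $w$ lies in the kernel of $B\otimes_{\max}D\to B\otimes D$, it follows that $J_U^*\Lambda(w^*w)J_U=0$ for all $U$. Hence $w=0$.
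\end{proof}

\subsection{From the bidual to the algebra}
A mean is called \emph{finite} if it has the form $m(F)=\sum_{j=0}^nz_jF_{U_j}$, where $U_0=X$, the $z_j\in Z1_{r(U_j)}$ are positive with finite spectrum, and $\sum z_j=1$. The finite means form a convex set. We start with a version of Day's convexity argument.

\begin{lem}\label{day}
Suppose that there is an invariant mean. Let $\mathcal V\subset\cS$ be finite, let $\varphi$ be a normal positive functional on $A^{**}$, and let $\eps>0$. Then there is a finite mean $m$ such that
\[
\big|\varphi\big(\theta_{V^{-1}}(m(V\cdot F))-e_{V^{-1}}m(F)\big)\big|\le\eps\|F\|\qquad(V\in\mathcal V,\ F\in\cL).
\]
\end{lem}
\begin{proof}
We claim that every mean $m_0$ is a point-ultraweak limit of finite means. If not, $m_0$ is strictly separated from them by a functional $m\mapsto\sum_i\omega_i(m(F^i))$, with finitely many self-adjoint $\omega_i\in Z_*$ and $F^i\in\cL$. Write $\omega_i=\omega(c_i\,\cdot)$ with $\omega=\sum|\omega_i|$ and $c_i=c_i^*\in Z$, and put $F=\sum c_iF^i$. Then $\omega(m_0(F))>\sup_m\omega(m(F))$, where $m$ runs over the finite means.

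Finite means can be patched along projections of $Z$. So the elements $m(F)$ form an upward directed set, and its supremum $u$ satisfies $\omega(u)=\sup_m\omega(m(F))$. The finite mean $F\mapsto F_U+(1-1_{r(U)})F_X$ shows that $F_U\le u1_{r(U)}$ for every $U$. Hence $m_0(F)\le u$, a contradiction.

For finite $m$, the functionals of $F$ in the statement belong to $\cL_*$. They tend weakly to zero as $m$ tends to an invariant mean. Mazur's theorem in $\bigoplus_{V\in\mathcal V}\cL_*$ completes the proof.
\end{proof}

The next lemma extends the usual construction of quasicentral approximate units.

\begin{lem}\label{lift}
Let $Z_0\subset Z$ be a finite-dimensional unital $*$-subalgebra, and let $\cO$ be a finite family of open sets with $1_O\in Z_0$ for $O\in\cO$. There is a net of positive linear contractions $\Theta_\nu:Z_0\to A$ such that, for all $z,z'\in Z_0$ and $b\in B$:
\begin{itemize}
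\item[{\rm (i)}] $\Theta_\nu(1_Oz)\in A_O$ for $O\in\cO$;
\item[{\rm (ii)}] $\Theta_\nu(z)\to z$ strongly in $A^{**}$;
\item[{\rm (iii)}] $\|\Theta_\nu(z)b-b\Theta_\nu(z')\|\to0$ if $zb=bz'$, and $\|\Theta_\nu(z)b-b\|\to0$ if $zb=b$;
\item[{\rm (iv)}] $\|[\Theta_\nu(z),\Theta_\nu(z')]\|\to0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $q_1,\dots,q_n$ be the minimal projections of $Z_0$. Let $I_i$ be the intersection of $A$ and those $A_O$, $O\in\cO$, for which $q_i\le1_O$. Then $q_i\in I_i^{**}$. By Kaplansky's theorem there are positive contractions $a_{i,\nu}\in I_i$ converging strongly to $q_i$. Put $h_\nu=\max(1,\sum_ia_{i,\nu})^{-1/2}$ and $\Theta_\nu(q_i)=h_\nu a_{i,\nu}h_\nu$. Then (i) and (ii) hold. The differences in (iii) lie in $B$, depend affinely on $\Theta_\nu$, and tend weakly to zero. Passing to convex combinations of tails, we obtain (i)--(iii).

Fix a convex strong neighborhood of the inclusion of $Z_0$, finitely many of the conditions (iii) with a tolerance, and an integer $M$. Choose $\Theta^1,\dots,\Theta^M$ from the net, one after another, so that they meet these requirements and each $\Theta^k(q_i)$ commutes up to $1/M$ with all $\Theta^l(q_j)$, $l<k$. This is possible by (iii) with $z=z'$ and $b\in A$. The average $\Theta$ of these maps meets the same requirements, and $\|[\Theta(q_i),\Theta(q_j)]\|\le3/M$. Such averages form the desired net.
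\end{proof}

\begin{lem}\label{stable}
For $N\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. Let $b$ be a contraction in a unital $C^*$-algebra, and let $\alpha,\beta,v_1,\dots,v_N$ be self-adjoint of norm at most $2$, with $\alpha,\beta\ge0$. Suppose that $\beta,v_1,\dots,v_N$ commute pairwise up to $\delta$, and that $\|\alpha b-b(\beta+\sum v_k)\|\le\delta$. Then
\[
\big|(\alpha+\tau)^{1/2}b-b(\beta+\tau)^{1/2}\big|^2\le\sum_k|v_k|+\eps\qquad\text{for all }\tau\ge0.
\]
\end{lem}
\begin{proof}
Suppose that there are counterexamples for $\delta=1/n$, with parameters $\tau_n$. The functions $\psi_n(t)=(\max(t,0)+\tau_n)^{1/2}-\tau_n^{1/2}$ vanish at $0$ and satisfy $|\psi_n(t)-\psi_n(t')|^2\le|t-t'|$. After passing to a subsequence, they converge locally uniformly to a function $\psi$ with the same properties. In the product of the algebras modulo null sequences, the hypotheses hold with $\delta=0$. There $\psi(\alpha)b-b\psi(\beta)=bu$, where $u=\psi(\beta+\sum v_k)-\psi(\beta)$. By commutativity,
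\[
|bu|^2\le u^2\le\Big|\sum v_k\Big|\le\sum|v_k|.
\]
So the asserted inequality holds for large $n$, a contradiction.
\end{proof}

\begin{dfn}
A \emph{density} is a function $\rho=\sum_{j=0}^na_j\delta_{U_j}$, where $U_0=X$, the $a_j\in\tilde A$ are positive with sum $1$, and $a_j\in A_{r(U_j)}$ for $j\ge1$. Thus $\sum_{h\in G^x}\rho(h)=1$ for all $x$.

We say that $d\in\tilde A_+$ \emph{controls $\rho$ along} $f\in A_V$ if the following holds for each $g\in V$, with $y=s(g)$. There is a finitely supported function $D$ on $G^y$, whose values are positive multipliers of $E_y$, such that $\sum_cD(c)\le d(y)$ and
\begin{multline}\label{control}
\Big|\Big(\tau+\sum_cw(c)\rho(gc)\Big)^{1/2}f(g)-f(g)\Big(\tau+\sum_cw(c)\rho(c)\Big)^{1/2}\Big|^2\\
\le\sum_cw(c)D(c)
\end{multline}
for all $\tau\ge0$ and all $w:G^y\to[0,\infty)$.
\end{dfn}

The weights $w$ in this definition are arbitrary. This will allow us to choose the random walks after the densities.

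\begin{prop}\label{densities}
Suppose that there is an invariant mean. Let $\cF$ be a finite set of contractions $f$, each lying in a specified space $A_V$, and let $\eps>0$. There are densities $\rho_1,\dots,\rho_n$, elements $d_k\in\tilde A_+$ and numbers $t_k\ge0$ with sum $1$, such that $d_k$ controls $\rho_k$ along every $f\in\cF$ and $\|\sum t_kd_k\|<\eps^2$.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the set of those $d$ which control some density along all $f\in\cF$. It suffices to show that $\inf\varphi(\mathcal D)=0$ for every state $\varphi$ of $\tilde A$. Indeed, if the convex hull of $\mathcal D$ missed the open convex set of self-adjoint elements with spectrum in $(-\infty,\eps^2)$, separation would give a state with $\varphi\ge\eps^2$ on $\mathcal D$.

Fix $\varphi$ and $\eta>0$, and let $\varphi_0$ be the normal extension of $\varphi|_A$. Apply Lemma \ref{day} to $\varphi_0$, $\eta$ and the bisections specified for $\cF$, and let $m(F)=\sum z_jF_{U_j}$ be the resulting mean. Consider one $f\in\cF$, with $f\in A_V$, and put $z_j'=\theta_{V^{-1}}(z_j)$. Then
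\[
\theta_{V^{-1}}(m(V\cdot F))-e_{V^{-1}}m(F)=\sum_jz_j'F_{V^{-1}U_j}-\sum_je_{V^{-1}}z_jF_{U_j}=\sum_{l=1}^Nu_lF_{W_l},
\]
where the last sum merely lists the terms. We have $u_l=u_l^*\in Z1_{r(W_l)}$ and $\sum|u_l|\le2$. Put
\[
W_k'=W_k\setminus\bigcup_{i<k}W_i,\qquad u_{lk}=u_l1_{r(W_l\cap W_k')},\qquad v_k=\sum_lu_{lk}.
\]
Then $u_l=\sum_ku_{lk}$ and $\sum u_lF_{W_l}=\sum v_kF_{W_k}$. Testing on the contraction given by $F_U=\sum_k1_{r(U\cap W_k')}\operatorname{sgn}(v_k)$, we get
\begin{equation}\label{small}
\varphi_0\Big(\sum_k|v_k|\Big)\le\eta.
\end{equation}

Let $\cO$ consist of the sets $r(W_l\cap W_k)$, and let $Z_0$ be generated by the $z_j$, the $u_{lk}$ and the $1_O$, for all $f\in\cF$ together. The generators have finite spectrum, so Lemma \ref{lift} applies. Put $a_j=\Theta_\nu(z_j)$ for $j\ge1$ and $a_0=\Theta_\nu(z_0)+1-\Theta_\nu(1)$. Then $\rho=\sum a_j\delta_{U_j}$ is a density. We claim that for large $\nu$ it is controlled along $f$ by
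\[
d_f=\sum_{k=1}^N\big(|\Theta_\nu(v_k)|+\eta/N\big).
\]

Let $g\in V$, $x=r(g)$, $y=s(g)$ and $b=f(g)$. For $w:G^y\to[0,\infty)$ write $w(W)=\sum_{c\in W\cap G^y}w(c)$. The two sums on the left of \eqref{control} are
\[
\alpha=\sum_jw(V^{-1}U_j)a_j(x),\qquad\beta=\sum_jw(U_j)a_j(y).
\]
If all $w(W_k)$ vanish, the left side is zero. Otherwise, as \eqref{control} is homogeneous in $(w,\tau)$, we may assume that $\max_kw(W_k)=1$. We have $z_jf=fz_j'$ and $f(z_j-e_{V^{-1}}z_j)=0$. So Lemma \ref{lift} (iii) gives
\[
\Big\|\alpha b-b\beta-b\sum_lw(W_l)\Theta_\nu(u_l)(y)\Big\|\to0,
\]
uniformly in $g$ and $w$. By (i) of that lemma, $\Theta_\nu(u_{lk})(y)$ vanishes unless $y\in r(W_l\cap W_k)$, in which case $w(W_l)=w(W_k)$. Hence
\[
\sum_lw(W_l)\Theta_\nu(u_l)(y)=\sum_kw(W_k)\Theta_\nu(v_k)(y).
\]
By (iv), the terms on the right commute asymptotically with each other and with $\beta$, again uniformly. Apply Lemma \ref{stable} in the multiplier algebra of the linking algebra of the Hilbert $E_x$-$E_y$-bimodule $E_g$. For large $\nu$, and for all $g,w,\tau$, the left side of \eqref{control} is at most
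\[
\sum_kw(W_k)|\Theta_\nu(v_k)|(y)+\eta/N\le\sum_kw(W_k)\big(|\Theta_\nu(v_k)|+\eta/N\big)(y).
\]
This proves the claim, with $D(c)=\sum_{k:\,c\in W_k}(|\Theta_\nu(v_k)|+\eta/N)(y)$.

Finally, $|\Theta_\nu(v_k)|\to|v_k|$ strongly. By \eqref{small}, $\varphi(d_f)<3\eta$ for large $\nu$. So $d=\sum_fd_f$ lies in $\mathcal D$ and satisfies $\varphi(d)\le3\eta|\cF|$.
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{main}
In case {\rm (G)} and in case {\rm (S)}, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $C^*_r(E)$ is nuclear.
\item[{\rm (ii)}] $C^*(E)$ is nuclear.
\item[{\rm (iii)}] $A$ is nuclear and $E$ has the piecewise approximation property.
\end{itemize}
If $G$ has closed units, they are also equivalent to:
\begin{itemize}
\item[{\rm (iv)}] $A$ is nuclear and $E$ has the approximation property.
\end{itemize}
These conditions imply $C^*(E)=C^*_r(E)$. In case {\rm (G)}, $A$ is nuclear if and only if $E_x$ is nuclear for every $x\in X$.
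\end{thm}

The last assertion is well known. The fibers are quotients of $A$. Conversely, an irreducible representation of $A\otimes_{\max}D$ is scalar on $C_0(X)$, so it factors through some $E_x\otimes_{\max}D$, which equals $E_x\otimes D$ if $E_x$ is nuclear.

Clearly (iv) implies (iii). By Proposition \ref{aptonuc}, (iii) implies (ii) and $B=B_r$. Since nuclearity passes to quotients, (ii) implies (i). By Proposition \ref{nuctomean}, the remaining implications follow from the next theorem, in which nuclearity plays no role.

\begin{thm}\label{meanap}
There is an invariant mean if and only if $E$ has the piecewise approximation property. If $G$ has closed units, both are equivalent to the approximation property.
\end{thm}

We need two lemmas. The first says that every \'etale groupoid carries probability measures which are almost invariant in the supremum norm. Its proof is the standard gradient estimate for a lazy symmetric random walk.

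\begin{lem}\label{walk}
Let $\cW\subset\cS$ be finite and nonempty, and let $\eta>0$. There is a nonnegative function $p=\sum_{R\in\cR}\phi_R\delta_R$, where $\cR\subset\cS$ is finite and $\phi_R$ is a real step function vanishing off $r(R)$, such that for all $x\in X$
\[
\sum_{h\in G^x}p(h)=1,\qquad|p(c^{-1}h)-p(h)|\le\eta\quad\Big(h\in G^x,\ c\in G^x\cap\bigcup\cW\Big).
\]
\end{lem}
\begin{proof}
Put $\kappa=1/(4|\cW|)$ and $q_0=\kappa\sum_{W\in\cW}(\delta_W+\delta_{W^{-1}})$. The step function $\phi(x)=\sum_{h\in G^x}q_0(h)$ is at most $1/2$. Put $q=q_0+(1-\phi)\delta_X$, and let $p$ be the $n$-th convolution power of $q$. It has the required form, since $\psi\delta_U*\psi'\delta_W=\psi(U\psi')\delta_{UW}$.

The matrix $M(c,h)=q(c^{-1}h)$ on $G^x$ is symmetric and stochastic, with diagonal entries at least $1/2$. So $0\le M\le1$ on $\ell^2(G^x)$. Also $M^n(c,h)=p(c^{-1}h)$. Let $u$ be the $h$-th column of $M^n$. For $c\in G^x\cap\bigcup\cW$ we have $M(x,c)\ge\kappa$, and therefore
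\begin{align*}
\kappa|u(c)-u(x)|^2&\le\frac12\sum_{c',c''}M(c',c'')|u(c')-u(c'')|^2=\langle u,(1-M)u\rangle\\
&\le\max_{0\le t\le1}t^{2n}(1-t)\le\frac1{2n+1}.
\end{align*}
It remains to take $n$ large.
\end{proof}

\begin{lem}\label{mixing}
Let $f\in A_V$ be a contraction. Let $\rho_1,\dots,\rho_n$ be densities, controlled along $f$ by $d_1,\dots,d_n$. Let $t_k\ge0$ have sum $1$, and suppose $\|\sum t_kd_k\|\le\eps^2$. Let $g\in V$ and $y=s(g)$. Let $C\subset G^y$ be a finite set containing $y$, outside which all $\rho_k(c)$ and $\rho_k(gc)$ vanish. Suppose that $\Omega$ is a set and that the functions $w_k:C\times\Omega\to[0,1]$ satisfy:
\begin{itemize}
\item[{\rm (a)}] $\sum_hw_k(c,h)=1$ for every $c\in C$;
\item[{\rm (b)}] $w_k(\cdot,h)\ne0$ for at most $N_k$ elements $h$;
\item[{\rm (c)}] $|w_l(c,h)-w_l(y,h)|\le\eps^2/(nN_k)$ whenever $k<l$.
\end{itemize}
Let $Q:[0,1]\to[0,1]$ be continuous with $|Q(t)-t^{1/2}|\le\eps/\sum N_k$, and put
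\begin{equation}\label{ab}
\alpha(h)=\sum_{k,c}t_kw_k(c,h)\rho_k(gc),\qquad\beta(h)=\sum_{k,c}t_kw_k(c,h)\rho_k(c).
\end{equation}
Then $\big\|\sum_hQ(\alpha(h))f(g)Q(\beta(h))-f(g)\big\|\le5\eps$.
\end{lem}
\begin{proof}
Put $b=f(g)$. Let $\Omega_k$ be the set of those $h$ for which $k$ is the least index with $w_k(\cdot,h)\ne0$. Then $|\Omega_k|\le N_k$, and $\alpha,\beta$ vanish outside $\bigcup\Omega_k$. For $h\in\Omega_k$ put $\tau(h)=\sum_{l>k}t_lw_l(y,h)$ and
\begin{align*}
\alpha'(h)&=\tau(h)+t_k\sum_cw_k(c,h)\rho_k(gc),\\
\beta'(h)&=\tau(h)+t_k\sum_cw_k(c,h)\rho_k(c).
\end{align*}
For each $l$, the elements $\rho_l(gc)$, $c\in C$, are positive with sum $1$. So (c) gives $\|\alpha(h)-\alpha'(h)\|\le\eps^2/(nN_k)$, and the same holds for $\beta$. Define
\[
u(h)=\alpha(h)^{1/2}b-b\beta(h)^{1/2},\qquad u'(h)=\alpha'(h)^{1/2}b-b\beta'(h)^{1/2}.
\]
Since $\|a^{1/2}-a'^{1/2}\|^2\le\|a-a'\|$ for positive $a,a'$, we have
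\[
\sum_h\|u(h)-u'(h)\|^2\le\sum_kN_k\frac{4\eps^2}{nN_k}=4\eps^2.
\]
Let $D_k$ be as in \eqref{control} for $\rho_k$. By \eqref{control} and (a),
\[
\sum_h|u'(h)|^2\le\sum_kt_k\sum_{h\in\Omega_k}\sum_cw_k(c,h)D_k(c)\le\sum_kt_kd_k(y)\le\eps^2.
\]
So the column $(u(h))_h$ has norm at most $3\eps$. As $\sum_h\alpha(h)=1$, it follows that
\[
\Big\|b-\sum_h\alpha(h)^{1/2}b\beta(h)^{1/2}\Big\|=\Big\|\sum_h\alpha(h)^{1/2}u(h)\Big\|\le3\eps.
\]
Replacing the square roots by $Q$ costs at most $2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meanap}]
By Proposition \ref{aptonuc}, we only have to construct approximating functions from an invariant mean. Fix $\cF$ and $\eps$ as in Proposition \ref{densities}. By Remark \ref{bound}, it suffices to find $\xi$ with $\|\Phi_\xi(f)-f\|\le6\eps$ for all $f\in\cF$.

\emph{Step 1: the piecewise approximation property.}
Take $\rho_k,d_k,t_k$ $(1\le k\le n)$ from Proposition \ref{densities}. Write $\rho_k=\sum_ja_{kj}\delta_{U_j}$ with a common list of bisections $U_0=X,U_1,\dots$. Let $\cW$ consist of all $U_j$ and all $V^{-1}U_j$, where $V$ runs over the bisections specified for $\cF$.

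Using Lemma \ref{walk}, choose functions $p_k=\sum_{R\in\cR_k}\phi_{kR}\delta_R$ one after another. We put $N_k=|\cW||\cR_k|$, and we choose $p_l$ with a tolerance $\eta$ satisfying $\eta\le\eps^2/(nN_k)$ for all $k<l$. For $c\in W\in\cW$ and $h\in G^{r(c)}$ we have
\begin{equation}\label{kernel}
p_k(c^{-1}h)=\sum_{R\in\cR_k}(W\phi_{kR})(r(c))\,\delta_{WR}(h).
\end{equation}
Fix a real polynomial $Q$ as in Lemma \ref{mixing} with $Q(0)=0$, for example a Bernstein polynomial of $t^{1/2}$. Define
\[
\rho(h)=\sum_kt_k\sum_{c\in G^{r(h)}}\rho_k(c)p_k(c^{-1}h).
\]
By \eqref{kernel}, $\rho=\sum_i\phi_ia_i\delta_{T_i}$, where $i=(k,j,R)$ and
\[
a_i=t_ka_{kj},\qquad\phi_i=U_j\phi_{kR},\qquad T_i=U_jR.
\]
Note that $\phi_i$ vanishes off $r(T_i)$.

Let $f\in\cF$ lie in $A_V$, and let $g\in V$ and $y=s(g)$. Lemma \ref{mixing} applies with $C=G^y\cap\bigcup\cW$, $\Omega=G^y$ and $w_k(c,h)=p_k(c^{-1}h)$. Here $\alpha(h)=\rho(gh)$ and $\beta(h)=\rho(h)$. Choose a positive contraction $u\in A$ with $\|ufu-f\|\le\eps$ for all $f\in\cF$. Then $\xi(h)=Q(\rho(h))u(r(h))$ is a piecewise test function, and $\|\Phi_\xi(f)-f\|\le6\eps$.

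\emph{Step 2: removing the step functions.}
Suppose now that $G$ has closed units. Let $\cT$ consist of all $W$ and $WR$ with $W\in\cW$ and $R\in\bigcup\cR_k$. Choose a finite family $\cO$ of open sets which contains $r(T\cap T')$ and the set $O(T,T')$ of \eqref{distinct} for all $T,T'\in\cT$. Take it so large that all $W\phi_{kR}$ belong to the unital algebra $\mathcal Z$ of step functions generated by the $1_O$, $O\in\cO$. Apply Lemma \ref{lift} to the image $Z_0$ of $\mathcal Z$ in $Z$, and put
\[
\xi_\nu=Q\Big(\sum_ia_i\Theta_\nu(\phi_i)\delta_{T_i}\Big),
\]
where $Q$ is applied pointwise. The argument of $Q$ is a test function by Lemma \ref{lift} (i). Since $G$ has closed units, $\xi_\nu$ is a test function too. It remains to show that, for $f\in\cF$ lying in $A_V$,
\begin{equation}\label{goal}
\limsup_\nu\|\Phi_{\xi_\nu}(f)-f\|\le5\eps.
\end{equation}

We work in the $C^*$-algebra of bounded nets in $B^{**}$ modulo null nets. Let $\Theta(z)$ and $\Delta$ be the classes of $(\Theta_\nu(z))_\nu$ and $(\Phi_{\xi_\nu}(f)-f)_\nu$. By Lemma \ref{lift}, $Z_0$ and $\Theta(Z_0)$ generate a commutative $C^*$-algebra $\mathcal C$ which commutes with $\tilde A$, and $\Theta(\phi_i)f=f\Theta(V^{-1}\phi_i)$. Write $Q(t)=\sum_{m\ge1}\gamma_mt^m$. Expanding, we find that $\Delta+f$ is the sum of the terms
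\begin{equation}\label{expand}
\gamma_m\gamma_{m'}\,a_{i_m}\cdots a_{i_1}\,f\,a_{i'_1}\cdots a_{i'_{m'}}\;1_{r(T)}\prod_l\Theta(V^{-1}\phi_{i_l})\prod_l\Theta(\phi_{i'_l})
\end{equation}
over all words $(i_1,\dots,i_m)$ and $(i'_1,\dots,i'_{m'})$, where $T=\bigcap_lV^{-1}T_{i_l}\cap\bigcap_lT_{i'_l}$. Each term is an element of $A_V$ times an element of $\mathcal C$. Hence $\Delta^*\Delta\in C^*(\tilde A,\mathcal C)$.

We may assume that $\Delta\ne0$. Let $\pi$ be an irreducible representation of $C^*(\tilde A,\mathcal C)$ with $\|\pi(\Delta^*\Delta)\|=\|\Delta\|^2$. It is scalar on $\mathcal C$. Let $f'\in A_V$ be obtained from $\Delta$ by replacing the factors from $\mathcal C$ in \eqref{expand} with these scalars. Then $\pi(\Delta^*\Delta)=\pi(f'^*f')$. So $\pi|_A$ is nonzero and irreducible. Its base point $y$ lies in $s(V)$, and if $g\in V$ has source $y$, then
\begin{equation}\label{point}
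\|\Delta\|\le\|f'(g)\|.
\end{equation}

On the finite-dimensional algebra $\mathcal Z$, the character $\pi$ is the evaluation at some point $\bar x\in X$. The functional $\pi\Theta$ is a state, since $\Theta(1)a=a$ for $a\in A$. So it is given by a finitely supported probability measure $\mu$ on $X$. For $x\in\operatorname{supp}\mu$ and $O\in\cO$ we have
\begin{equation}\label{special}
y\in O\ \Longrightarrow\ x\in O\ \Longrightarrow\ \bar x\in O.
\end{equation}
Indeed, $\Theta(1_O)$ acts as a unit on $A_O$, so $y\in O$ implies $\mu(O)=1$ by (F3). Also $\Theta(1_O)=1_O\Theta(1_O)$, so $\mu(O)>0$ implies $\bar x\in O$.

Write $\cT^x=G^x\cap\bigcup\cT$. For $x\in\operatorname{supp}\mu$, moving along the bisections in $\cT$ gives maps
\[
\cT^y\xrightarrow{\ \iota_x\ }\cT^x\xrightarrow{\ \iota_x'\ }\cT^{\bar x}.
\]
They are well defined by \eqref{special} for the sets $r(T\cap T')$, and they are injective by \eqref{special} for the sets $O(T,T')$. Moreover $\iota_x(y)=x$. Put $C=G^y\cap\bigcup\cW$ and $\Omega=\cT^{\bar x}$. For $c\in C$ and $h\in\Omega$, choose $W\in\cW$ containing $c$ and define
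\[
w_k(c,h)=\sum_x\mu(x)\sum_{R\in\cR_k}(W\phi_{kR})(x)\,\delta_{WR}(h).
\]
By \eqref{kernel} and the injectivity of $\iota_x'$, the inner sum equals $p_k(\iota_x(c)^{-1}h')$ if $h=\iota_x'(h')$, and it vanishes if $h$ is not in the image of $\iota_x'$. Hence $w_k$ is independent of the choice of $W$, is nonnegative, and satisfies (a) and (c) of Lemma \ref{mixing}. Condition (b) holds because $w_k(\cdot,h)\ne0$ forces $h\in WR$ for some $W\in\cW$ and $R\in\cR_k$.

Since $a_{kj}$ vanishes off $r(U_j)$, the elements \eqref{ab} for these weights are
\begin{align*}
\alpha(h)&=\sum_i\pi\Theta(V^{-1}\phi_i)\,\delta_{V^{-1}T_i}(h)\,a_i(r(g)),\\
\beta(h)&=\sum_i\pi\Theta(\phi_i)\,\delta_{T_i}(h)\,a_i(y).
\end{align*}
In \eqref{expand}, the scalar $\pi(1_{r(T)})$ is the number of $h\in\Omega$ lying in $T$. Therefore
\[
f'(g)=\sum_{h\in\Omega}Q(\alpha(h))f(g)Q(\beta(h))-f(g).
\]
Now \eqref{point} and Lemma \ref{mixing} give \eqref{goal}. This proves Theorem \ref{meanap}, and with it Theorems \ref{main} and \ref{intro}.
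\end{proof}

\begin{rmk}
Theorem \ref{known} (i) is contained in Theorem \ref{main}. If $G$ is Hausdorff and amenable, there are $\zeta_i\in C_c(G)$ such that $\sum_h\overline{\zeta_i(gh)}\zeta_i(h)\to1$ uniformly on compact sets. The functions $h\mapsto\zeta_i(h)u(r(h))$, with $u$ from an approximate unit of $A$, then give the approximation property for every $E$.

We do not treat groupoids which are not \'etale. For these the equivalence fails as it stands, since $SL_2(\mathbb R)$ is not amenable but has a nuclear $C^*$-algebra. See \cite{L} for a sufficient condition for the nuclearity of crossed products in that setting.
\end{rmk}

\section{Examples and Applications}

\subsection{Crossed Products}
Let a second countable locally compact Hausdorff \'etale groupoid $G$ act on a separable $C^*$-algebra $A$, and let $E$ be the semidirect product bundle. By Renault's disintegration theorem (see \cite[Section 2]{Kr}), every nondegenerate representation $\pi$ of $B$ on a separable Hilbert space comes from a covariant representation over a quasi-invariant measure $\mu$. Then $\pi(A)''=L^\infty(X,\mathcal M)$ for a field $\mathcal M$ of von Neumann algebras on which $G$ acts. The action on $A$ is \emph{measurewise amenable} \cite{Kr} if, for every covariant representation, there is a conditional expectation
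\[
\Psi_\pi:L^\infty(G,r^*\mathcal M)\to L^\infty(X,\mathcal M)
\]
which is equivariant, that is, which commutes with left convolution by $C_c(G)$. Here $G$ carries the measure obtained by integrating the counting measures on the sets $G^x$ against $\mu$.

\begin{thm}
The action is measurewise amenable if and only if $E$ has the approximation property.
\end{thm}
\begin{proof}
Kranz \cite{Kr} proved that the approximation property implies measurewise amenability. For the converse, let $\pi$ be as above, and let $c_\pi\in Z$ be the central support of $\pi|_A$. An element $F\in\cL$ defines a central element $\pi(F)$ of $L^\infty(G,r^*\mathcal M)$, which equals $\pi(F_U)\circ r$ almost everywhere on each bisection $U$. Since $\Psi_\pi$ is a bimodule map, $\Psi_\pi(\pi(F))$ is central. So it equals $\pi(m_\pi(F))$ for a unique $m_\pi(F)\in Zc_\pi$. The map $m_\pi$ is positive and $Z$-linear, and $m_\pi(1)=c_\pi$.

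By covariance, $\pi$ carries $\theta_V$ to translation by $V$. Convolution by a function in $C_c(V)$ is this translation, followed by multiplication by a function in $C_c(r(V))$. Hence equivariance gives $m_\pi(V\cdot F)=c_\pi\theta_V(m_\pi(F))$. The representations $\pi$ are directed under direct sums. Their supports $c_\pi$ increase to $1$, because $B$ is separable and every state of $A$ extends to $B$. So any point-ultraweak cluster point of the $m_\pi$ is an invariant mean, and Theorem \ref{meanap} applies.
\end{proof}

\subsection{Equivalence of Fell Bundles}

\begin{thm}
Let $E$ be a saturated Fell bundle over a locally compact Hausdorff \'etale groupoid $G$, and let $Y\subset X$ be an open set meeting every orbit. Then $E$ has the approximation property if and only if its restriction to $YGY$ does.

Consequently, for separable saturated Fell bundles over second countable Hausdorff \'etale groupoids, the approximation property is invariant under equivalence in the sense of \cite{MW}.
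\end{thm}
\begin{proof}
Suppose that $E$ has the approximation property. By Remark \ref{bound}, with $u\in C_c(Y,E)$, sections over $YGY$ can be approximated using compactly supported test functions $\xi$ which vanish off $YG$. Choose bisections $R_1,\dots,R_n$ with $s(R_j)\subset Y$ whose ranges cover $s(\operatorname{supp}\xi)$. Put $Y_j=r(R_j)\setminus\bigcup_{i<j}r(R_i)$. Define $\xi^j(hc)=\xi(h)$ for $c\in Y_jR_j$ with $r(c)=s(h)$, and $\xi^j=0$ elsewhere. These are piecewise test functions on $YGY$. As a tuple they satisfy the same bound as $\xi$, and $\sum_j\Phi_{\xi^j}=\Phi_\xi$ on sections over $YGY$. By Proposition \ref{aptonuc} and Theorem \ref{meanap}, the restriction has the approximation property.

Conversely, let $(\xi_i)$ witness the approximation property of the restriction, and extend these functions by zero. The spaces $A_VA_V^*$ with $s(V)\subset Y$ span a dense subspace of $A$. So $A$ has an approximate unit of contractions $u=\sum_lb_lb_l^*$, where $b_l\in A_{V_l}$ and $s(V_l)\subset Y$. For such $u$, define test functions by
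\[
\xi_i'(h)=\sum_l\ \sum_{v\in V_l\cap G^{r(h)}}b_l(v)\xi_i(v^{-1}h)b_l(v)^*.
\]
Then $\Phi_{\xi_i'}(f)=\sum_{k,l}b_k\Phi_{\xi_i}(b_k^*fb_l)b_l^*\to ufu$. By Remark \ref{bound}, $E$ has the approximation property.

Two equivalent bundles are restrictions of one saturated Fell bundle over the linking groupoid to open sets meeting every orbit \cite{SW}. The linking groupoid of two Hausdorff \'etale groupoids is Hausdorff and \'etale. This gives the last assertion.
\end{proof}

\subsection{Cartan Subalgebras and Closed Units}
Let $A\subset D$ be a noncommutative Cartan subalgebra in the sense of Exel \cite{E2}. By \cite{E2,KM}, $D$ is the reduced $C^*$-algebra of a saturated Fell bundle over a unital inverse semigroup, with unit fiber $A$, for which $P$ takes values in $A$. Theorem \ref{main} shows that $D$ is nuclear if and only if $A$ is nuclear and this bundle has the approximation property of Buss and Mart\'inez.

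The hypothesis of closed units cannot be dropped from Theorem \ref{main} (iv). That non-Hausdorff groupoids call for a larger class of functions was observed in \cite{BM2,BGHL}. We include the following elementary example for completeness.

\begin{exa}\label{example}
Let $S$ be the group $\{1,\sigma\}$ of order two with a zero element adjoined, and put $A_1=A_\sigma=C[0,1]$ and $A_0=C_0(0,1]$. Then $G$ is the interval $[0,1]$ with one extra arrow $\gamma$ at $0$. The same example arises in case (G) from the trivial line bundle over $G$. The algebra $B$ is commutative, hence nuclear.

Every test function satisfies $\lim_{x\to0^+}\xi(x)=\xi(0)+\xi(\gamma)$. Let $f\in A_1$ and $f'\in A_\sigma$ be the constant functions $1$. Then
\[
\lim_{x\to0^+}\Phi_\xi(f)(x)=|\xi(0)+\xi(\gamma)|^2=\Phi_\xi(f)(0)+\Phi_\xi(f')(\gamma).
\]
So $\|\Phi_\xi(f)-f\|$ and $\|\Phi_\xi(f')-f'\|$ cannot both be less than $1/3$, and the approximation property fails.
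\end{exa}

\begin{thebibliography}{99}

\bibitem{ABF} F.~Abadie, A.~Buss and D.~Ferraro, \emph{Amenability and approximation properties for partial actions and Fell bundles}, arXiv:1907.03803.

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem{BC} A.~Bearden and J.~Crann, \emph{Amenable dynamical systems over locally compact groups}, arXiv:2004.01271.

\bibitem{BGHL} K.~A. Brix, J.~Gonzales, J.~B. Hume and X.~Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, arXiv:2503.23203.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, American Mathematical Society, 2008.

\bibitem{BEW} A.~Buss, S.~Echterhoff and R.~Willett, \emph{Amenability and weak containment for actions of locally compact groups on $C^*$-algebras}, arXiv:2003.03469.

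\bibitem{BEM} A.~Buss, R.~Exel and R.~Meyer, \emph{Reduced $C^*$-algebras of Fell bundles over inverse semigroups}, Israel J. Math. \textbf{220} (2017), 225--274.

\bibitem{BM} A.~Buss and D.~Mart\'inez, \emph{Approximation properties of Fell bundles over inverse semigroups and non-Hausdorff groupoids}, arXiv:2302.14466.

\bibitem{BM2} A.~Buss and D.~Mart\'inez, \emph{Essential groupoid amenability and nuclearity of groupoid $C^*$-algebras}, arXiv:2501.01775.

\bibitem{E} R.~Exel, \emph{Amenability for Fell bundles}, J. Reine Angew. Math. \textbf{492} (1997), 41--73.

\bibitem{E2} R.~Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

\bibitem{GK} C.~Gao and J.~Kranz, \emph{Exactness and Fell bundles with the approximation property over inverse semigroups}, arXiv:2601.07572.

\bibitem{Kr} J.~Kranz, \emph{Amenability for actions of \'etale groupoids on $C^*$-algebras and Fell bundles}, arXiv:2209.04325.

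\bibitem{K} A.~Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125.

\bibitem{KM} B.~K. Kwa\'sniewski and R.~Meyer, \emph{Noncommutative Cartan $C^*$-subalgebras}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8697--8724.

\bibitem{L} S.~M. LaLonde, \emph{Nuclearity and exactness for groupoid crossed products}, arXiv:1406.1749.

\bibitem{MW} P.~S. Muhly and D.~P. Williams, \emph{Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math. \textbf{456} (2008), 1--57.

\bibitem{OS} N.~Ozawa and Y.~Suzuki, \emph{On characterizations of amenable $C^*$-dynamical systems and new examples}, arXiv:2011.03420.

\bibitem{SW} A.~Sims and D.~P. Williams, \emph{An equivalence theorem for reduced Fell bundle $C^*$-algebras}, New York J. Math. \textbf{19} (2013), 159--178.

\bibitem{T} T.~Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, arXiv:1301.6883.

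\end{thebibliography}

\end{document}
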